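\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{array}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\Pic}{\mathop{\mathrm{Pic}}\nolimits}
\newcommand{\rank}{\mathop{\mathrm{rank}}\nolimits}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{\textbf{Non-invertible \'etale endomorphisms of Gizatullin surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex affine surface. The \emph{generalized Jacobian
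conjecture} for $X$, proposed by M.~Miyanishi \cite{M1}, asserts that every
\'etale morphism $X \longrightarrow X$ is proper. For a simply connected
surface this means that every such morphism is an automorphism.

We call $X$ a \emph{Gizatullin surface} if its Makar-Limanov invariant is
trivial, that is, if the constants are the only regular functions invariant
under all actions of the additive group. Like $\Cc^2$, such a surface can be
completed by a chain of rational curves, and its automorphism group has an orbit
with finite complement \cite{Gi}, \cite{D1}. We say that it is \emph{reduced} if
there is a morphism $X \longrightarrow \Cc$ with general fiber $\Cc$ and with all
fibers reduced.

These surfaces are obtained by gluing planes. Let $W_1,\ldots,W_h$ be finite
subsets of $\Cc^*$, possibly empty. For each pair $(j,w)$ with $w\in W_j$, and for
the pair $(j,w)=(h,0)$, take a plane $U_{j,w}$ with coordinates $(x,\pi)$. Identify
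the part $(x\neq 0)$ of each plane with $\Cc^*\times \Cc$, with coordinates $(x,y)$, by
$$ y = x^{j-1}(w+x\pi).$$
The result is denoted $Y(W_1,\ldots,W_h)$. By results of A.~Dubouloz \cite{D1}, \cite{D2},
the reduced Gizatullin surfaces are $\Cc^2$ and the surfaces $Y(W_1,\ldots,W_h)$
with $h\ge 1$ and $W_1\neq\varnothing$. We call $h$ the \emph{height} and $j$ the
\emph{level} of $U_{j,w}$; the plane has height $0$. All these surfaces contain
$\Cc^2$ as a dense open set, so they are simply connected.

We prove that the conjecture is false for all of them from height $3$ on.

\begin{theorem*}
Let $X = Y(W_1,\ldots,W_h)$ be a reduced Gizatullin surface of height $h\ge 3$.
\begin{itemize}
  \item For some $k\ge 1$, $X$ has an \'etale endomorphism of degree $h^k$.
  This endomorphism is not proper.
  \item If $\# W_j \le 1$ for all $1<j<h$, one can take $k=1$.
  \item In particular, for $n\ge 4$, the complement $V_n$ of an ample section of
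  self-intersection $n$ in a Hirzebruch surface has an \'etale endomorphism of
  degree $n-1$.
\end{itemize}
\end{theorem*}

The sets $W_j$ are arbitrary. We assume neither that $X$ has a $\Cc^*$-action nor
that it is defined over a number field. The smallest example is
$$V_4 = \left\{ \rank \begin{pmatrix} x & u & s-1 & v \\ u & s+1 & v & z \end{pmatrix} = 1 \right\} \subset \Cc^5,$$
with the \'etale endomorphism of degree $3$ that sends $(x,u,s,v,z)$ to
\begin{equation}
\label{eq:example}
\big( (2s+1)^2x,\ (4s^2-1)u,\ 4s^3-3s,\ (4s^2-1)v,\ (2s-1)^2z \big).
\end{equation}
The plane has no \'etale endomorphism of degree $3$, by a theorem of
S.~Orevkov \cite{O}. The $V_n$ are the \emph{Danilov-Gizatullin surfaces}. Each is
the union of a plane and one affine line, and they appear in D.~Wright's approach
to the Jacobian conjecture \cite{W}.

The conjecture holds for curves and for varieties of log general type (see
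\cite{M1}, \cite{M2}). It fails for $\Cc^3$ by the example of L.~Alp\"oge (see \cite{Ga}),
and it is open for $\Cc^2$. The closest result to ours is due to A.~Dubouloz and
K.~Palka \cite{DP}. They disproved the conjecture for many pseudo-planes and for
the simply connected surfaces $(x^ry=z^k-1)$, $k,r\ge 2$. They point out that the
boundary of each of their examples has a branching component, and that among
$\Qq$-homology planes the important remaining case is that of a chain. To our
knowledge the conjecture had not been decided for any smooth Gizatullin surface.
The theorem shows that a chain at infinity, even with simple connectedness,
does not force \'etale endomorphisms to be invertible. It does not cover
heights $0$, $1$ and $2$. In particular the question of \cite{DP} on the
surfaces $(xy=z^k-1)$ remains open.

We start from equations for our surfaces (paragraph \ref{sec:pre}). Some parameters
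in these equations can be moved without changing the surface
(paragraph \ref{sec:DG}). For special values of the parameters there is a
$\Cc^*$-fibration in which two fibers have a multiple component, and a polynomial with
two critical values lifts to an \'etale map (paragraph \ref{sec:special}). The idea of
lifting such polynomials is taken from \cite{DP}, where the fibration comes from a
$\Cc^*$-action. In our situation the lift goes to a different surface.

The problem is then to come back (paragraph \ref{sec:general}). We use the free
parameters to make two singular fibers have the same image. After finitely many
steps we reach a surface that is isomorphic to an open subset of $X$.

\section{Preliminaries}
\label{sec:pre}

A polynomial in one variable is \emph{squarefree} if it is non-zero and has no
multiple root; non-zero constants are allowed. Two finite subsets of $\Cc$ are
\emph{similar} if an affine automorphism of $\Cc$ sends one onto the other.

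\begin{lemma}
\label{lem:comb}
Let $Q_1,\ldots,Q_r$ be squarefree polynomials with $Q_j(0)\neq 0$. In $\Cc(x,y)$ set
$$y_1=y, \qquad y_{j+1} = Q_1(y_1)\cdots Q_j(y_j)\, y_j/x \quad (1\le j\le r).$$
Let $\kappa_j = \prod_{i<j} Q_i(0)^{j-i}$ and $W_j = \{ w \mid Q_j(\kappa_j w)=0\}$.
Then the functions $x,y$ identify $Z=\Spec \Cc[x,y_1,\ldots,y_{r+1}]$ with
$Y(W_1,\ldots,W_r)$.
\end{lemma}

\begin{proof}
Over $(x\neq 0)$ both surfaces are $\Cc^*\times\Cc$. Writing $Q_i$ for $Q_i(y_i)$, we have on $Z$
$$x\,y_{k+1}=Q_1\cdots Q_k\,y_k, \qquad y_j\,y_{k+1}=y_{j+1}Q_{j+1}\cdots Q_k\,y_k \quad (j<k).$$
Take a point of $Z$ with $x=0$. Suppose first that one of $y_1,\ldots,y_r$ is non-zero
there, and let $y_j$ be the first one. The first relations show that the value of
$y_j$ is a root $\kappa_jw$ of $Q_j$, and that $y_1,\ldots,y_{j-1}$ and $y_j-\kappa_jw$ are
multiples of $x$ in the local ring. The second relations express
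$y_{j+2},\ldots,y_{r+1}$ in terms of $y_j^{\pm1}$ and $y_{j+1}$. So the point is determined by
$(j,w)$ and by the value $c$ of $y_{j+1}$, and its maximal ideal is generated by $x$ and
$y_{j+1}-c$. If $y_1=\cdots=y_r=0$ at the point, the same conclusion holds with
$(j,w)=(r,0)$. In particular $Z$ is smooth.

We have $y_i=u_i\,y/x^{i-1}$ with $u_i=\prod_{k<i}Q_k^{i-k}$. On $U_{j,w}$ with $w\neq0$ this reads
$y_i=u_ix^{j-i}(w+x\pi)$. By induction $y_1,\ldots,y_j$ are polynomials in $(x,\pi)$, and there are
constants $c_i$ such that, modulo $x^2$,
$$y_i\equiv c_ix \quad (i<j), \qquad y_j\equiv \kappa_jw+x(\kappa_j\pi+c_j).$$
Hence $Q_j/x$ is a polynomial, and so are $y_{j+1},\ldots,y_{r+1}$. Moreover the restriction
of $y_{j+1}$ to the line $(x=0)$ has degree one in $\pi$. On $U_{r,0}$ we have
$y_i=u_ix^{r+1-i}\pi$, so on the line $(x=0)$ we get $y_1=\cdots=y_r=0$ and
$y_{r+1}=\kappa_{r+1}\pi$.

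We have thus a bijective birational morphism $Y(W_1,\ldots,W_r)\longrightarrow Z$. As $Z$ is
smooth, it is an isomorphism by Zariski's main theorem.
\end{proof}

From now on $h\ge3$ is fixed. A \emph{system} $S$ consists of polynomials $P_j$ and
complex numbers $\alpha_j,\beta_j$ ($1\le j\le h$) such that the polynomials
$$f_1=(y-\alpha_1)P_1,\qquad f_j=P_j \quad (1<j<h),\qquad f_h=(y-\beta_h)P_h$$
are squarefree. We call $f=(f_1,\ldots,f_h)$ the \emph{frame} of $S$. We set
$\beta_0=\alpha_{h+1}=0$ and
$$a_j=y_j-\alpha_j,\qquad b_j=y_j-\beta_j.$$
Starting from independent variables $y_0,y_1$, we define $y_2,\ldots,y_{h+1}$ by
\begin{equation}
\label{eq:rec}
b_{j-1}\,a_{j+1}=a_j\,b_j\,P_j(y_j) \qquad (1\le j\le h),
\end{equation}
and we put $X(S)=\Spec\Cc[y_0,\ldots,y_{h+1}]$. Any two consecutive $y_j$ generate the
function field. The numbers $\alpha_1$ and $\beta_h$ enter (\ref{eq:rec}) only through
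$f_1$ and $f_h$. The construction is symmetric: one may replace $j$ by $h+1-j$ and
exchange the letters $\alpha$ and $\beta$.

With $\lambda_j=a_{j+1}/b_j$, equation (\ref{eq:rec}) becomes
$\lambda_j=P_j(y_j)\lambda_{j-1}$. Therefore
\begin{equation}
\label{eq:lambda}
\lambda_j\,b_i=a_{i+1}\,P_{i+1}(y_{i+1})\cdots P_j(y_j) \qquad (0\le i\le j\le h).
\end{equation}
After multiplication by $b_j$, these are the quasi-determinantal equations of
O.~Riemenschneider for deformations of cyclic quotient singularities \cite{R}.

We say that $S$ is \emph{left regular} if $f_j(\beta_j)\neq0$ for all $j<h$, and
\emph{right regular} if $f_j(\alpha_j)\neq0$ for all $j>1$. It is \emph{regular} if at
least one of the two conditions holds.

\bigskip

Here are the polynomials that we are going to lift.

\begin{lemma}
\label{lem:shabat}
Let $1<t<h$ and $m=h+1-t$. There is a polynomial $T$ of degree $h$, whose only
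critical values are $0$ and $1$, such that
$$T(\sigma)=\sigma\,A\,G^{t},\qquad T(\sigma)-1=(\sigma-1)\,B\,H^{m},$$
where $A,B,G,H\in\Cc[\sigma]$, and $\sigma AG$ and $(\sigma-1)BH$ are squarefree.
\end{lemma}

\begin{proof}
Let $T_0(u)=c\int_0^u v^{t-1}(1-v)^{m-1}dv$, with $c$ chosen so that $T_0(1)=1$. It has degree
$h$, and its critical points are $0$ and $1$, with local degrees $t$ and $m$. Since
$t<h$ and $m<h$, both $T_0$ and $T_0-1$ have a simple root. Compose $T_0$ with the
affine map that sends $0$ and $1$ to these two roots.
\end{proof}

\section{Generalization of Danilov-Gizatullin theorem}
\label{sec:DG}

The theorem of V.~Danilov and M.~Gizatullin \cite{DG} says that the complement of an
ample section in a Hirzebruch surface depends, up to isomorphism, only on the
self-intersection of the section. H.~Flenner, S.~Kaliman and M.~Zaidenberg extended it
to their special Gizatullin surfaces \cite{FKZ}, by combining shifts
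$y\mapsto y+xg(x)$ with reversions of the boundary chain. We apply the same two
operations to equations (\ref{eq:rec}).

\begin{theorem}
\label{th:frame}
Regular systems with the same frame $f$ define isomorphic surfaces. We denote this
surface by $X(f)$.

If $W_1\neq\varnothing$, then $Y(W_1,\ldots,W_h)\cong X(f)$ for a frame $f$ in which the
set of roots of $f_j$ is $W_j$ for $j<h$, and $W_h\cup\{0\}$ for $j=h$.
\end{theorem}

We first describe the effect of a shift on an arbitrary system $S$. Put
$$\gamma_j=\beta_j-\alpha_j,\qquad p_j=P_j(\beta_j),\qquad q_j=p_1\cdots p_j,\qquad q_0=1.$$
In the following definitions $b_0,b_1,\ldots$ are treated as independent variables, with
$y_i=b_i+\beta_i$ and $a_i=b_i+\gamma_i$. Consider a monomial in which the variable of
least index is $b_i$, with $i\le j$. Let $\Lambda_j$ replace one factor $b_i$ by the right-hand
side of (\ref{eq:lambda}), and extend $\Lambda_j$ by linearity. As a function on $X(S)$,
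$\Lambda_j(\phi)$ equals $\lambda_j\phi$.

Let $g$ be a polynomial in one variable. Set $\epsilon_0=g(b_0)$, $\delta_1=b_0g(b_0)$ and,
for $1\le j\le h$,
\begin{align*}
\epsilon_j &= P_j(y_j+\delta_j)\,\epsilon_{j-1}+\Lambda_{j-1}\big(P_j(y_j+\delta_j)-P_j(y_j)\big),\\
\Delta_{j+1} &= \epsilon_j\,(b_j+\delta_j)+\Lambda_j(\delta_j),\\
\delta_{j+1} &= \Delta_{j+1}-\Delta_{j+1}(0).
\end{align*}
By induction $\delta_j$ is a polynomial in $b_0,\ldots,b_{j-1}$ without constant term. So the
formulas make sense, and $\epsilon_j$ and $\Delta_{j+1}$ belong to $\Cc[b_0,\ldots,b_j]$. Let
$c_{j,i}$ be the coefficient of the monomial $b_i$ in $\delta_j$. Then
\begin{equation}
\label{eq:const}
\Delta_{j+1}(0)=\sum_{i<j}c_{j,i}\,\gamma_{i+1}\,p_{i+1}\cdots p_j.
\end{equation}
The \emph{shift} of $S$ by $g$ is the system $\tilde S$ obtained by replacing $\alpha_j$ with
$\tilde\alpha_j=\alpha_j-\Delta_j(0)$ for $2\le j\le h$. It has the same frame and the same
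$\beta_j$ as $S$.

\begin{lemma}
\label{lem:shift}
$X(\tilde S)\cong X(S)$.
\end{lemma}

\begin{proof}
On $X(S)$ consider the functions $\tilde y_0=y_0$, $\tilde y_j=y_j+\delta_j$ for $1\le j\le h$,
$\tilde y_{h+1}=y_{h+1}+\Delta_{h+1}$, and $\tilde\lambda_j=\lambda_j+\epsilon_j$. With
$\tilde\alpha_1=\alpha_1$ and $\tilde\alpha_{h+1}=0$, the definitions give
$$\tilde\lambda_j=P_j(\tilde y_j)\,\tilde\lambda_{j-1},\qquad
\tilde\lambda_j\,(\tilde y_j-\beta_j)=\tilde y_{j+1}-\tilde\alpha_{j+1}.$$
So the $\tilde y_j$ satisfy equations (\ref{eq:rec}) for $\tilde S$. The substitution is
triangular. Hence $\tilde y_0,\tilde y_1$ are algebraically independent, and the $\tilde y_j$
generate the same ring as the $y_j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:frame}]
Let $S$ be left regular, that is $\gamma_1q_{h-1}\neq0$. Take $g(x)=\omega x^{k-1}$ with
$\omega\in\Cc$ and $1\le k\le h-1$. We have $\Lambda_j(b_0\phi)=a_1P_1\cdots P_j\,\phi$. It follows, by
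induction on $j\le k$, that $\epsilon_j$ is divisible by $b_0^{k-j}$ and that
$$\Delta_{j+1}=b_0^{k-j}\,v_{j+1} \qquad\text{with}\qquad v_{j+1}(0)=\omega\,\gamma_1^{\,j}\,q_1\cdots q_j.$$
Thus the shift leaves $\alpha_2,\ldots,\alpha_k$ unchanged and, for a suitable $\omega$, gives
$\alpha_{k+1}$ any prescribed value. Taking $k=1,\ldots,h-1$ in turn, we can prescribe
$\alpha_2,\ldots,\alpha_h$ without changing the surface. By symmetry, in a right regular system we
can prescribe $\beta_1,\ldots,\beta_{h-1}$.

Fix a system $S_1$ with frame $f$ that is both left and right regular. Given a left
regular system with frame $f$, we replace its $\alpha_2,\ldots,\alpha_h$ by those of $S_1$. It is now
right regular, and we replace its $\beta_1,\ldots,\beta_{h-1}$ by those of $S_1$. The right regular
case is symmetric. This proves the first assertion.

For the second one, let $Q_j=\prod_{w\in W_j}(1-y/w)$ and $f=(Q_1,\ldots,Q_{h-1},yQ_h)$. Take
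$\alpha_1\in W_1$, and take all the other $\alpha_j$ and all the $\beta_j$ equal to $0$. This system is
left regular, and its functions $y_j$ are those of lemma \ref{lem:comb}, with $x=y_0$ and
$\kappa_j=1$.
\end{proof}

We will also use affine changes of the variables. Substitute $k_jy_j+\tau_j$ for $y_j$, where
$k_j\neq0$ and $\tau_0=\tau_{h+1}=0$. A regular system becomes a regular system, and $f_j(y)$ becomes
\begin{equation}
\label{eq:affine}
\frac{k_j^{\,e_j}}{k_{j-1}\,k_{j+1}}\;f_j(k_jy+\tau_j),
\end{equation}
where $e_1=e_h=1$ and $e_j=2$ otherwise. So this operation does not change $X(f)$.

A frame is \emph{thin} if $\deg f_j\le1$ for all $1<j<h$.

\begin{lemma}
\label{lem:thin}
Let $f$ and $\hat f$ be thin frames such that, for each $j$, the sets of roots of $f_j$ and
$\hat f_j$ are similar. Then $X(f)\cong X(\hat f)$.
\end{lemma}

\begin{proof}
We transform $f$ into $\hat f$ by (\ref{eq:affine}). Choose $k_1,\tau_1,k_h,\tau_h$ so as to match the roots at
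levels $1$ and $h$. To match the leading coefficients at the other levels, we must give
prescribed non-zero values to the monomials
$$k_j^{\,2+\deg f_j}\,k_{j-1}^{-1}\,k_{j+1}^{-1}\qquad (1<j<h).$$
The matrix of exponents of the unknowns $k_2,\ldots,k_{h-1}$ is symmetric and tridiagonal, with
entries at least $2$ on the diagonal and $-1$ next to it. It is positive definite, hence
has non-zero determinant, and there is a solution in $(\Cc^*)^{h-2}$. For $1<j<h$ we then use $\tau_j$ to
match the root of $f_j$, if there is one. Finally we use $k_0$ and $k_{h+1}$ to match the
leading coefficients at levels $1$ and $h$.
\end{proof}

\bigskip

Let $1<t<h$. A system is \emph{$t$-special} if
\begin{itemize}
  \item $\alpha_j=\beta_j=0$ and $P_j(0)\neq0$ for all $j\neq t$,
  \item $(y-\alpha_t)(y-\beta_t)P_t(y)$ is squarefree.
\end{itemize}
Such a system is never regular, so theorem \ref{th:frame} does not apply to it. We can
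nevertheless identify its surface when $\alpha_t$ is close to $\beta_t$. Limits of systems are taken
coefficient by coefficient, the degrees being bounded.

\begin{proposition}
\label{prop:near}
Let $S_0$ be a system with $\alpha_j=\beta_j$ and $P_j(\beta_j)\neq0$ for all $j$. If $S$ is a
$t$-special system close enough to $S_0$, and $f$ is the frame of $S$, then $X(S)\cong X(f)$.
\end{proposition}

\begin{proof}
By lemma \ref{lem:shift} it is enough to prove that the shift of $S$ by $g=1$ is right regular.
The numbers $c_{j,i}$ depend polynomially on the system, and the $\gamma_j$ are small. By
(\ref{eq:const}), $\tilde\alpha_j$ is close to $\beta_j$, so $P_j(\tilde\alpha_j)\neq0$ for $j>1$. It remains to see that
$\tilde\alpha_h\neq\beta_h$. The only non-zero $\gamma_j$ is $\gamma_t$, so
$$\beta_h-\tilde\alpha_h=c_{h-1,t-1}\,\gamma_t\,p_t\cdots p_{h-1}.$$
By continuity we only have to check that $c_{h-1,t-1}\neq0$ for the system $S_0$.

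For $S_0$ we have $a_i=b_i$, so $\Lambda_j$ does not lower the order of vanishing at the origin.
Hence $\epsilon_j(0)=q_j$. Put $c_{j,j}=1$. The linear part of $\Delta_{j+1}$ gives
$$c_{j+1,0}=q_j\,c_{j,0},\qquad c_{j+1,i}=q_j\,c_{j,i}+\frac{q_j}{q_{i-1}}\,c_{j,i-1}\quad(1\le i\le j).$$
Since $c_{1,0}=1$, we obtain $c_{j,i}=\binom{j}{i}\,q_i\,q_{i+1}\cdots q_{j-1}$, which is not zero.
\end{proof}

\section{Case of a special system}
\label{sec:special}

In this paragraph $S$ is a $t$-special system and $m=h+1-t$. We write $P,\alpha,\beta$ for
$P_t,\alpha_t,\beta_t$, and we set
$$\xi=y_{t-1},\qquad s=y_t,\qquad \eta=y_{t+1},\qquad
\nu=\frac{s-\alpha}{\xi},\qquad \mu=\frac{s-\beta}{\eta}.$$
Thus $\nu=\lambda_{t-1}$ and $\mu=1/\lambda_t$, and the equations become
\begin{align}
\xi\,\eta &= (s-\alpha)(s-\beta)P(s), \label{eq:middle}\\
y_{j+1} &= P_{t+1}(y_{t+1})\cdots P_j(y_j)\,y_j/\mu && (t<j\le h), \label{eq:right}\\
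y_{j-1} &= P_{t-1}(y_{t-1})\cdots P_j(y_j)\,y_j/\nu && (1\le j<t). \label{eq:left}
\end{align}
Consider the two surfaces
$$Y^+=\Spec\Cc[\mu,y_{t+1},\ldots,y_{h+1}],\qquad Y^-=\Spec\Cc[\nu,y_{t-1},\ldots,y_0].$$
Lemma \ref{lem:comb} applies to $Y^+$ with $(x,y)=(\mu,\eta)$ and $r=m-1$, and to $Y^-$ with
$(x,y)=(\nu,\xi)$ and $r=t-1$. So they are covered by planes $U_{j,w}$. We regard $s$ as a
function on them, by $s=\beta+\mu\eta$ and $s=\alpha+\nu\xi$.

\begin{lemma}
\label{lem:charts}
The surface $X(S)$ is smooth, and it is the union of three open sets:
\begin{itemize}
  \item the part of the surface (\ref{eq:middle}) of $\Cc^3$ where $(s-\alpha)(s-\beta)\neq0$,
  \item the part of $Y^+$ where $(s-\alpha)P(s)\neq0$,
  \item the part of $Y^-$ where $(s-\beta)P(s)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The three polynomials in $s$ have no common root, so it suffices to compute the three
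localizations of the ring of $X(S)$. If $s-\alpha$ is inverted, then $1/\nu=\xi/(s-\alpha)$, and by
(\ref{eq:left}) the generators $y_0,\ldots,y_{t-2}$ can be omitted. If $s-\beta$ is inverted too, then by
(\ref{eq:right}) only $\xi,s,\eta$ remain. This gives the first open set. If $(s-\alpha)P(s)$ is
inverted, the relation $\xi=\mu(s-\alpha)P(s)$ allows us to replace the generator $\xi$ by $\mu$. This
gives the second open set, and the third is symmetric. All three are smooth.
\end{proof}

On the plane $U_{m-1,0}$ of $Y^+$ we have $s-\beta=\mu^m\pi$, so the fiber $(s=\beta)$ has a
component of multiplicity $m$. In the same way the fiber $(s=\alpha)$ has a component of
multiplicity $t$. These components will absorb the ramification of the polynomial $T$ of
lemma \ref{lem:shabat}. Put
$$\sigma=\frac{s-\alpha}{\beta-\alpha},\qquad \theta(s)=\alpha+(\beta-\alpha)\,T(\sigma).$$
Regarding $A,B,G,H$ as polynomials in $s$, we have
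$$\theta-\alpha=(s-\alpha)AG^t,\qquad \theta-\beta=(s-\beta)BH^m.$$

\begin{proposition}
\label{prop:lift}
Let $\hat P$ be a squarefree polynomial with $\hat P(\alpha)\neq0$ and $\hat P(\beta)=P(\beta)$, such that $P$
divides $\hat P\circ\theta$. There are non-zero constants $\rho_j$ ($j\neq t$), depending only on the
polynomials of lemma \ref{lem:shabat}, with the following property. Let $\hat S$ be the
$t$-special system with $\hat P,\alpha,\beta$ at level $t$ and $P_j(y/\rho_j)$ at the levels $j\neq t$.
Then there is an \'etale morphism $X(S)\longrightarrow X(\hat S)$ of degree $h$.
\end{proposition}

\begin{proof}
Write $\hat P\circ\theta=PE$; then $E(\beta)=1$. The roots of $\hat P$ are different from the critical values
$\alpha,\beta$ of $\theta$. So $PE$ is squarefree and does not vanish on $\theta^{-1}\{\alpha,\beta\}$.

Objects attached to $\hat S$ carry a hat. We define a rational map by
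$$\hat s=\theta(s),\qquad \hat\xi=\xi\,AG^{t-1}H,\qquad \hat\eta=\eta\,BH^{m-1}GE.$$
These functions satisfy equation (\ref{eq:middle}) for $\hat S$. The degree of the map is
$[\Cc(s,\xi):\Cc(\hat s,\hat\xi)]=\deg\theta=h$. We have
$$\hat\mu=\mu\,\frac{H}{GE},\qquad \hat\nu=\nu\,\frac{G}{H}.$$

Let $d$ and $d'$ be the values of $H/G$ and $BH^{m-1}G$ at $s=\beta$, that is at $\sigma=1$. We set
$\rho_{t+i}=d'd^{1-i}$ for $i\ge1$. By (\ref{eq:right}), the formulas $\hat\mu=d\mu$, $\hat\eta=d'\eta$ define an
isomorphism
$$\iota : Y^+\longrightarrow \hat Y^+,$$
for which $\hat y_j=\rho_jy_j$. The constants $\rho_{t-i}$ are defined in the same way, from the values of
$G/H$ and $AG^{t-1}H$ at $\sigma=0$.

We now check that our rational map is regular and \'etale at every point of $X(S)$. We use
lemma \ref{lem:charts} for both surfaces, and we distinguish cases by the value $s_0$ of $s$ at the point.

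\medskip
\noindent\emph{First case: $\theta(s_0)\neq\alpha,\beta$.}
Then $\theta$ is unramified at $s_0$, and $A,B,G,H$ do not vanish there. If $P(s_0)\neq0$, then $\xi$ and
$\hat\xi$ are non-zero. The pairs $(s,\xi)$ and $(\hat s,\hat\xi)$ are local coordinates, in which the Jacobian
matrix is triangular and invertible.

If $P(s_0)=0$, then $E(s_0)\neq0$, so $\hat\xi/\xi$ and $\hat\eta/\eta$ are both functions of $s$ that do not vanish
at $s_0$. At a point where $\xi\neq0$ or $\eta\neq0$ we conclude as before. At the point $\xi=\eta=0$, the pairs
$(\xi,\eta)$ and $(\hat\xi,\hat\eta)$ are local coordinates, because $P$ and $\hat P$ have simple roots. The Jacobian
matrix is then diagonal and invertible.

\medskip
\noindent\emph{Second case: $s_0$ is a root of $(s-\beta)B$, and $\mu\neq0$.}
This includes all the points above the roots of $B$. Both $\mu$ and $\hat\mu$ are finite and non-zero, and
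$(s,\mu)$ and $(\hat s,\hat\mu)$ are local coordinates on $Y^+$ and $\hat Y^+$. As $\theta$ is unramified at $s_0$, the
Jacobian matrix is again triangular and invertible.

\medskip
\noindent\emph{Third case: $s_0$ is a root of $H$.}
Then $\mu\neq0$, and $(s,\mu)$ are local coordinates. In the coordinates of the plane $U_{m-1,0}$ of $\hat Y^+$ the map is
$$\hat\mu=\mu\,\frac{H}{GE},\qquad
\hat\pi=\frac{\hat s-\beta}{\hat\mu^{\,m}}=\frac{(s-\beta)\,B\,(GE)^m}{\mu^m}.$$
It is regular along $(s=s_0)$. On this curve $\partial\hat\mu/\partial\mu=0$, while $\partial\hat\mu/\partial s\neq0$ and
$\partial\hat\pi/\partial\mu\neq0$. So the map is \'etale.

\medskip
\noindent\emph{Fourth case: $s_0=\beta$ and $\mu=0$.}
The point lies on the line $(\mu=0)$ of a plane $U_{j,w}$ of $Y^+$, on which
$$\eta=\mu^{j-1}(w+\mu\pi),\qquad s-\beta=\mu^j(w+\mu\pi).$$
Compose the map with $\iota^{-1}$. The result multiplies $\mu$ and $\eta$, hence also
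$\eta/\mu^{j-1}=w+\mu\pi$, by rational functions of $s$ that take the value $1$ at $\beta$. Write the last
multiplier as $1+(s-\beta)R(s)$, with $R$ regular at $\beta$. In the plane $U_{j,w}$, the second coordinate of the image is
$$\pi+\mu^{j-1}(w+\mu\pi)^2R(s).$$
So the composed map is regular along the line $(\mu=0)$ and acts on it by a translation. As it
multiplies $\mu$ by a unit, it is \'etale.

\medskip
The points with $\theta(s_0)=\alpha$ are treated as in the last three cases. One exchanges
$(\beta,\mu,\eta,B,H,m,Y^+)$ with $(\alpha,\nu,\xi,A,G,t,Y^-)$ and omits the factor $E$.
\end{proof}

\section{General case}
\label{sec:general}

By proposition \ref{prop:near}, we may move the two points $\alpha$ and $\beta$ as long as they stay close to each
other. We choose them so that $\theta$ identifies two roots of $P$.

\begin{proposition}
\label{prop:fold}
Let $f$ be a frame and $1<t<h$. There are a frame $\hat f$ and an \'etale morphism
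$X(f)\longrightarrow X(\hat f)$ of degree $h$ such that
\begin{itemize}
  \item for $j\neq t$, the sets of roots of $f_j$ and $\hat f_j$ are similar;
  \item if $\deg f_t\le1$ then $\deg\hat f_t=\deg f_t$;
  \item if $\deg f_t\ge2$ then $1\le\deg\hat f_t<\deg f_t$.
\end{itemize}
\end{proposition}

\begin{proof}
After translations we may assume that $0$ is a root of $f_1$ and of $f_h$, and of no other $f_j$.
Put $P_1=f_1/y$, $P_h=f_h/y$ and $P=f_t$. We fix the polynomials of lemma \ref{lem:shabat}.

We first choose a number $\alpha^0$ with $P(\alpha^0)\neq0$ and, for small $\gamma\neq0$, a number $\alpha$ that tends to
$\alpha^0$ as $\gamma\to0$. We will take $\beta=\alpha+\gamma$. If $\deg P\le1$, any $\alpha^0$ that is not a root of $P$ will do, with $\alpha=\alpha^0$.

If $\deg P\ge2$, let $w_1,w_2$ be two distinct roots of $P$ at minimal distance. Let $\zeta$ be an $h$-th root of
unity with $|1-\zeta|>1$, and define $\alpha^0$ by $w_2-\alpha^0=\zeta(w_1-\alpha^0)$. Then
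$$0<|w_1-\alpha^0|=\frac{|w_1-w_2|}{|1-\zeta|}<|w_1-w_2|,$$
so $P(\alpha^0)\neq0$. The expression
$$\Phi(\alpha,\gamma)=\gamma^h\left(T\Big(\frac{w_1-\alpha}{\gamma}\Big)-T\Big(\frac{w_2-\alpha}{\gamma}\Big)\right)$$
is a polynomial in $(\alpha,\gamma)$. Up to a non-zero constant, $\Phi(\alpha,0)$ is $(w_1-\alpha)^h-(w_2-\alpha)^h$. This is not
identically zero, and it vanishes at $\alpha^0$. By continuity of the roots, $\Phi(\cdot,\gamma)$ has a root $\alpha$
that tends to $\alpha^0$ as $\gamma\to0$. For this choice
$$\theta(w_1)=\theta(w_2).$$

In both cases, for small $\gamma\neq0$, the numbers $\alpha_t=\alpha$ and $\beta_t=\beta$ define a $t$-special system $S$ with
frame $f$. Let $\Omega$ be the image under $\theta$ of the set of roots of $P$. If $w$ is a root of $P$, then
$|\theta(w)|$ grows like $|\gamma|^{1-h}$, because $w\neq\alpha^0$. So the points of $\Omega$ tend to infinity, and
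$$\hat P(y)=P(\beta)\prod_{w\in\Omega}\frac{w-y}{w-\beta}$$
tends to the non-zero constant $P(\alpha^0)$. For small $\gamma$ this polynomial satisfies the hypotheses of
proposition \ref{prop:lift}. We obtain a $t$-special system $\hat S$ and an \'etale morphism
$X(S)\longrightarrow X(\hat S)$ of degree $h$. Since $\deg\hat P=\#\Omega$, the frame $\hat f$ of $\hat S$ has the three
required properties.

The constants $\rho_j$ do not depend on $\gamma$. Hence, as $\gamma\to0$, each of $S$ and $\hat S$ tends to a system
that satisfies the hypothesis on $S_0$ in proposition \ref{prop:near}. For $\gamma$ small enough we get
$X(S)\cong X(f)$ and $X(\hat S)\cong X(\hat f)$.
\end{proof}

\begin{proof}[Proof of the theorem]
Write $X=Y(W_1,\ldots,W_h)\cong X(f)$ as in theorem \ref{th:frame}. If $f$ is thin, we apply proposition
\ref{prop:fold} once. Otherwise we apply it at a level $1<t<h$ with $\deg f_t\ge2$, and we repeat this until the frame is
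thin. After $k\ge1$ steps we have an \'etale morphism of degree $h^k$
$$X\longrightarrow X(\hat f).$$
The sets of roots of $\hat f_1$ and $\hat f_h$ are similar to $W_1$ and $W_h\cup\{0\}$, and
$\deg\hat f_j=\min(1,\#W_j)$ for $1<j<h$.

For $1<j<h$ choose a subset $W'_j$ of $W_j$ with $\min(1,\#W_j)$ elements, and let
$$X'=Y(W_1,W'_2,\ldots,W'_{h-1},W_h).$$
This surface is a union of some of the planes $U_{j,w}$, so it is open in $X$. By theorem \ref{th:frame} and
lemma \ref{lem:thin}, it is isomorphic to $X(\hat f)$. The composition
$$X\longrightarrow X(\hat f)\cong X'\subset X$$
is an \'etale endomorphism of degree $h^k$. If it were proper, it would be a connected covering of degree
$h^k>1$ of a simply connected space. This proves the first two assertions.

For the third one, let $h=n-1$. Consider a system $S$ in which all the $P_j$ are equal to $1$ and
$\alpha_j\neq\beta_j$ for at least one $j$. All the $\lambda_j$ are equal to one function $\lambda$, the ratio of the two rows of
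$$\begin{pmatrix} b_0 & b_1 & \cdots & b_h \\ a_1 & a_2 & \cdots & a_{h+1}\end{pmatrix}.$$
This matrix vanishes nowhere, so $\lambda$ is a morphism $X(S)\longrightarrow\Pp^1$. The open sets $(\lambda\neq\infty)$ and
$(\lambda\neq0)$ are planes, with coordinates $(\lambda,y_0)$ and $(1/\lambda,y_{h+1})$, and $y_{h+1}-\lambda^{n}y_0$ is a
polynomial in $\lambda$. So $X(S)$ is the complement of a section of self-intersection $\pm n$ in a Hirzebruch
surface. As $X(S)$ is affine, this section is ample, and $X(S)\cong V_n$. If we take $S$ regular, we find that
$V_n$ has a thin frame with $f_1$ and $f_h$ of degree one. By lemma \ref{lem:thin} it is isomorphic to
$Y(\{1\},\varnothing,\ldots,\varnothing)$, and the second assertion applies.
\end{proof}

Formula (\ref{eq:example}) is proposition \ref{prop:lift} for $h=3$, $t=2$, $P_j=\hat P=1$, $\alpha=-1$ and $\beta=1$.
Here $\theta=4s^3-3s$, $A=B=1$, $G=2s-1$ and $H=2s+1$. Its degree cannot be lowered.

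\begin{proposition}
For $n\ge3$, the surface $V_n$ has no \'etale endomorphism of degree $2$.
\end{proposition}

\begin{proof}
The group $\Pic V_n\cong\Zz$ is generated by a fiber $F$ of $\lambda$, and the canonical class is $(n-2)F\neq0$. An
\'etale endomorphism $\phi$ preserves the canonical class, so $\phi^*$ is the identity of $\Pic V_n$. If the preimage
of a curve $C$ were empty, $C$ would be principal. Its equation would pull back to a non-constant invertible
function, which is impossible since $V_n$ contains a plane. So above every curve of $V_n$ there is an
unramified curve.

If $\deg\phi=2$, the extension of function fields is Galois, hence unramified at all the divisors above the curves of
$V_n$. By purity of the branch locus, the normalization of $V_n$ in this extension is a connected double
covering. But $V_n$ is simply connected.
\end{proof}

The state of the conjecture for reduced Gizatullin surfaces is now as follows. The equations come from lemma
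\ref{lem:comb}.

\medskip
\begin{center}
\begin{tabular}{|c|>{\centering}m{17em}|>{\centering}m{7em}|} \hline
Height & Surfaces & Conjecture \tabularnewline \hline
$0$ & $\Cc^2$ & open \tabularnewline \hline
$1$ & $xu=yQ_1(y)$ & open \tabularnewline \hline
$2$ & $xu=yQ_1(y)$, \ $yz=u^2Q_2(u)$, \ $xz=uQ_1(y)Q_2(u)$ & open \tabularnewline \hline
$h\ge3$ & all the $Y(W_1,\ldots,W_h)$ with $W_1\neq\varnothing$ & false \tabularnewline \hline
\end{tabular}
\end{center}
\medskip

\begin{remark*}
The construction needs a level $t$ with $1<t<h$. For $t=1$ or $t=h$, one of the multiplicities $t$ and $m$ equals
$1$, and $T$ could have only one critical value. Such a polynomial is totally ramified above this value, so it
lacks one of the two unramified fixed points that we use.
\end{remark*}

\end{document}
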